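\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Explicit Colorings Without Monochromatic Boxes\\ in Asymptotically Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{box} in $(\F_2^n)^d$ is a product of $d$ two-element sets. A two-coloring without monochromatic boxes is the same as a disperser for $d$ independent $n$-bit sources with one bit of min-entropy each. The least $d$ for which such a coloring exists is $(1+o(1))\log_2n$, whereas explicit colorings were known for $d\ge C\log_2n$, with $C$ an unspecified constant, through Li's two-source extractor. We close this gap by giving an explicit coloring with $d=\log_2n+(\frac32+o(1))\log_2\log_2n$. The construction indexes the symbols of a code by the middle-dimensional faces of the box and multiplies them in two layers of finite fields. The method also gives a closed-form construction with exponent $d-O(d^{3/2}2^{-d})$ in the Erd\H{o}s box problem, explicit dispersers for affine block sources with $(1+o(1))\log_2n$ blocks, and, in every fixed degree $e\ge2$, explicit dispersers for the optimal number $\Theta_e(n^{1/(e-1)})$ of one-bit sources.
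\end{abstract}

\section{Introduction}

Given sets $X_1,\ldots,X_d$, a \emph{box} in $X_1\times\cdots\times X_d$ is a set of the form
\[
    \{p_1,p_1'\}\times\cdots\times\{p_d,p_d'\},\qquad p_j\ne p_j'\quad\text{for all }j\in[d].
\]
We study two-colorings of $(\F_2^n)^d$ in which no box is monochromatic. All logarithms are to base $2$. A counting argument of Erd\H{o}s~\cite{Erd64} shows that such a coloring requires $d\ge\log n-O(1)$, and the probabilistic method provides one for $d=\log n+\log\log n+O(1)$; see Cooper, Fenner, and Purewal~\cite{CFP11}. As for Ramsey graphs, the difficulty is to match the random coloring by an \emph{explicit} one. Here this means that a single deterministic algorithm computes the color of a given point in time polynomial in $nd$.

This is the lowest-entropy case of the problem of obtaining randomness from independent sources~\cite{CG88,BIW06}. A function $(\F_2^n)^d\to\F_2$ is a \emph{$d$-source disperser for min-entropy $\kappa$} if it is nonconstant on every product of $d$ sets of size at least $2^\kappa$, and our colorings are the case $\kappa=1$. The best earlier construction that we know of comes from the work of Li~\cite{Li23}, who, following Chattopadhyay and Zuckerman~\cite{CZ19}, constructed two-source extractors for min-entropy $O(\log n)$. Splitting the $d$ coordinates into two halves gives an explicit coloring with $d=O(\log n)$. Even an optimal two-source disperser would give only $d=(2+o(1))\log n$ in this way. We reach the leading constant $1$ by a direct algebraic construction.

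\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all
\[
    d\ge\log n+\tfrac32\log\log n+6\log\log\log n,
\]
there is an explicit two-coloring of $(\F_2^n)^d$ with no monochromatic box.
\end{theorem}

\begin{corollary}[The threshold for one-bit sources]\label{cor:threshold}
There are explicit dispersers for $(1+o(1))\log n$ independent $n$-bit sources of min-entropy $1$. No disperser, explicit or not, exists for fewer than $\log n-1$ such sources.
\end{corollary}

We give three further applications of the method. The first is to the Erd\H{o}s box problem~\cite{Erd64}:

\begin{quote}
\emph{How large can a subset of $[N]^d$ be if it contains no box?}
\end{quote}

Erd\H{o}s proved the upper bound $O_d(N^{d-1/\alpha})$ with $\alpha=2^{d-1}$. Conlon, Pohoata, and Zakharov~\cite{CPZ21} used random multilinear maps to obtain the lower bound $\Omega_d(N^{d-1/\alpha})$ with $\alpha=\lceil(2^d-1)/d\rceil$, and Menezes recently obtained $\alpha=4$ for $d=3$~\cite{Men26a} and $\alpha=5$ for $d=4$~\cite{Men26b}. For general $d$, the closed-form constructions known to us have $\alpha$ linear in $d$; see Katz, Krop, and Maggioni~\cite{KKM02} and Gordeev~\cite{Gor24}. In ours, $\alpha$ is exponential in $d$.

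\begin{theorem}[A closed-form construction for the box problem]\label{thm:box}
Let $d\ge4$, let $q\ge\binom d{\lfloor d/2\rfloor}$ be a prime power, and put
\[
    \alpha:=\left\lceil\frac1d\binom d{\lfloor d/2\rfloor}\right\rceil+1=\Theta\bigl(2^d/d^{3/2}\bigr),\qquad N:=q^\alpha.
\]
The level sets of the polynomial~\eqref{eq:product} partition $[N]^d$ into $q$ box-free sets, each of size $N^{d-1/\alpha}$.
\end{theorem}

Second, independence can be relaxed for affine sources. Call an affine subspace $X\subseteq(\F_2^n)^d$ an \emph{affine block source} if, for every $j\in[d]$, the $j$th coordinate of a point of $X$ is not determined by the first $j-1$ coordinates. Every box is an affine block source, so the leading term below is again optimal.

\begin{theorem}[Affine block sources]\label{thm:block}
For all sufficiently large $n$ and all $d\ge\log n+8\log\log n$, there is an explicit function $(\F_2^n)^d\to\F_2$ that is nonconstant on every affine block source.
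\end{theorem}

Third, random polynomials of low degree are known to be good dispersers and extractors~\cite{CT15,AGMR}. For one-bit sources we give explicit polynomials that are optimal up to a constant factor in every fixed degree.

\begin{theorem}[Dispersers of fixed degree]\label{thm:degree}
Fix $e\ge2$. For some $d=O_e(n^{1/(e-1)})$, there is an explicit polynomial $(\F_2^n)^d\to\F_2$ of degree $e$ that is nonconstant on every box. Every polynomial of degree at most $e$ with this property has $d=\Omega_e(n^{1/(e-1)})$.
\end{theorem}

The gain in these results is explicitness. We do not improve the bounds given by the probabilistic method, and our functions are dispersers: we prove no bound on their bias beyond nonconstancy.

\section{From monochromatic boxes to vanishing terms}

A function of several variables from abelian groups is \emph{multi-additive} if it is additive in each variable separately. The next lemma says that multi-additive terms on different sets of coordinates of the same size cannot cancel on a box. It is the two-point case of the coefficient extraction behind the Combinatorial Nullstellensatz, which Gordeev~\cite{Gor24} applied to the box problem.

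\begin{lemma}[no cancellation]\label{lem:face}
Let $X_1,\ldots,X_d,G$ be abelian groups, let $e\ge1$, and let $\cS$ be a set of $e$-element subsets of $[d]$. For each $S\in\cS$, let $F_S\colon\prod_{j\in S}X_j\to G$ be multi-additive. Set
\[
    F(x_1,\ldots,x_d):=\sum_{S\in\cS}F_S\bigl((x_j)_{j\in S}\bigr)+R(x_1,\ldots,x_d),
\]
where $R$ is a sum of functions that each depend on fewer than $e$ coordinates. If $F$ is constant on $\prod_{j=1}^d\{p_j,p_j+u_j\}$, then
\[
    F_S\bigl((u_j)_{j\in S}\bigr)=0\qquad\text{for every }S\in\cS.
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the difference operator with step $u_j$ in the $j$th coordinate. Fix $S\in\cS$ and put $\Delta_S:=\prod_{j\in S}\Delta_j$. This operator annihilates every function that is independent of some coordinate in $S$. It therefore annihilates $R$ and every $F_{S'}$ with $S'\ne S$. By multi-additivity,
\[
    (\Delta_SF)(p_1,\ldots,p_d)=F_S\bigl((u_j)_{j\in S}\bigr).
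\]
The left side is an alternating sum of $2^e$ equal values of $F$, so it is zero.
\end{proof}

Write $b(m):=\binom m{\lfloor m/2\rfloor}$, and call a subset of $[m]$ of size $\lfloor m/2\rfloor$ a \emph{middle set}. Since $b(m)=\Theta(2^m/\sqrt m)$, for $L\ge2$ we have
\begin{equation}\label{eq:middle}
    \min\{m:b(m)\ge L\}=\log L+\tfrac12\log\log L+O(1).
\end{equation}

\section{The field product construction}

We attach one evaluation point of a Reed--Solomon code to each middle set. Lemma~\ref{lem:face} then produces a product of field elements at every evaluation point, and such a product vanishes only if one of its factors does. Field products were used for the box problem in~\cite{KKM02}. The similar device of making a top coefficient a field norm, so that it has no nontrivial zero, is used in~\cite{DG10} and~\cite[Lemma~4.1]{SD26}.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
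Let $s:=\lceil b(d)/d\rceil=\alpha-1$. Identify $[N]$ with the group of pairs $(f,\omega)$, where $f\in\F_q[T]$ has degree less than $s$ and $\omega\in\F_q$. Choose distinct elements $a_S\in\F_q$, one for each middle set $S\subseteq[d]$, and define
\begin{equation}\label{eq:product}
    F\bigl((f_1,\omega_1),\ldots,(f_d,\omega_d)\bigr):=\sum_{S}\prod_{j\in S}f_j(a_S)+\sum_{j=1}^d\omega_j.
\end{equation}
Solving for $\omega_d$ shows that every level set has size $N^d/q=N^{d-1/\alpha}$.

Suppose that $F$ is constant on a box, and let $(u_j,\eta_j)\ne(0,0)$ be the difference of its two entries in coordinate $j$. If $u_j=0$, then switching between these entries changes $F$ by $\eta_j\ne0$. Hence every $u_j$ is a nonzero polynomial.

Since $\lfloor d/2\rfloor\ge2$, Lemma~\ref{lem:face} applies with $R=\sum_j\omega_j$ and gives $\prod_{j\in S}u_j(a_S)=0$ for every middle set $S$. The nonzero polynomial $u_1\cdots u_d$ thus has at least $b(d)$ roots. Its degree is at most $d(s-1)<b(d)$, a contradiction.
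\end{proof}

\section{The layered product construction}

To pass from $q$ colors to two, we use short lists of linear maps that behave like random ones. Members of a list are always distinguished by their positions. A list $\Omega$ of vectors in $\F_2^M$ is \emph{$\delta$-biased} if
\[
    \Bigl|\mathbb E_{\omega\in\Omega}(-1)^{\lambda(\omega)}\Bigr|\le\delta
    \qquad\text{for every nonzero linear functional }\lambda\text{ on }\F_2^M.
\]
This notion is due to Naor and Naor~\cite{NN93}. We quote the following construction.

\begin{lemma}[\cite{ABNNR92}; see also~\cite{TS17}]\label{lem:bias}
Given $M\ge1$ and $0<\delta\le1/2$, one can construct a $\delta$-biased list of $O(M/\delta^3)$ vectors in $\F_2^M$ deterministically, in time polynomial in $M/\delta$.
\end{lemma}

\begin{lemma}[linear hashing]\label{lem:hash}
Given $M\ge1$ and $g\ge t\ge1$, one can construct, in time polynomial in $M2^g$, a list $\cL(M,t,g)$ of linear maps $\F_2^M\to\F_2^t$ with
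\[
    M\le|\cL(M,t,g)|=O(Mt2^{3g}),
\]
such that a uniformly random member $L$ has the following properties.
\begin{enumerate}
\item[(i)] For every $u\ne0$, we have $\Pr[L(u)=0]\le2^{1-t}$.
\item[(ii)] For every subspace $W$ of dimension $g$, we have $\Pr[L(W)\ne\F_2^t]\le(2^t-1)2^{1-g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify linear maps with $t\times M$ matrices, and take a $2^{-g}$-biased list of matrices from Lemma~\ref{lem:bias}. No nonzero functional vanishes on the whole list, so it has at least $Mt$ members. If $\mu\in\F_2^t$ and $u\in\F_2^M$ are nonzero, then $L\mapsto\langle\mu,L(u)\rangle$ is a nonzero functional. Hence
\[
    \Pr[L(u)=0]=2^{-t}\sum_{\mu\in\F_2^t}\mathbb E(-1)^{\langle\mu,L(u)\rangle}\le2^{-t}+2^{-g},
\]
which gives (i). Similarly, for each $\mu\ne0$,
\[
    \Pr[\mu\perp L(W)]=2^{-g}\sum_{u\in W}\mathbb E(-1)^{\langle\mu,L(u)\rangle}\le2^{1-g}.
\]
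A union bound over $\mu$ gives (ii).
\end{proof}

We use two conventions. First, for $l\in[g]$, let $\iota_l\colon\F_2^n\to(\F_2^n)^g=\F_2^{gn}$ be the inclusion of the $l$th factor. Second, if $I$ is an ordered set with $|I|\ge|\cL|$, we assign the members of $\cL$ to $I$ \emph{cyclically} by running through $\cL$ repeatedly. Each member is used at most $\lceil|I|/|\cL|\rceil\le2|I|/|\cL|$ times. For the map assigned to a uniformly random element of $I$, the probability bounds in Lemma~\ref{lem:hash} therefore hold with an extra factor of $2$.

The coloring has three groups of coordinates. The first produces products in a field of order about $n$. The second carries these products to a field of order about $\log\log n$, as in a concatenated code. The third supplies a spanning set of the small field, against which we take traces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
    k:=\lceil\log n\rceil+5,\qquad t:=\lceil\log\log k\rceil+7,\qquad g:=t+4.
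\]
Let $K:=\F_{2^k}$ and $E:=\F_{2^t}$, with fixed bases over $\F_2$, and let $\Tr\colon E\to\F_2$ be the trace. Then
\[
    32n\le|K|<64n,\qquad128\log k\le|E|<256\log k.
\]
By grouping its bits $k$ at a time, we regard each $x\in\F_2^n$ as a polynomial $x(T)\in K[T]$ of degree less than $n/k$. This identification is $\F_2$-linear and injective.

Let $\cA:=\cL(k,t,g)$, viewed as a list of maps $K\to E$, and let $\cB:=\cL(gn,t,g)$, viewed as a list of maps $\F_2^{gn}\to E$. Since $2^g=O(\log k)$,
\[
    k\le|\cA|=O(k\log^4k),\qquad|\cB|=O(n\log^4k).
\]
In particular $|K||\cA|\ge|\cB|$ for large $n$. Assign the members of $\cB$ cyclically to $K\times\cA$, and write $B_{a,A}$ for the map assigned to $(a,A)$.

Let $d_1$ and $d_2$ be the least integers with $b(d_1)\ge|K|$ and $b(d_2)\ge|\cA|$. By~\eqref{eq:middle},
\[
    d_1=\log n+\tfrac12\log\log n+O(1),\qquad d_2\le\log k+\tfrac92\log\log k+O(1).
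\]
For large $n$, it follows that $d_1\le2k$, that $d_2\le2\log k$, and that
\[
    d_1+d_2+g\le\log n+\tfrac32\log\log n+6\log\log\log n.
\]
A coloring may ignore surplus coordinates, so we may assume $d=d_1+d_2+g$. Choose distinct middle sets $S_a\subseteq[d_1]$ for $a\in K$, and distinct middle sets $T_A\subseteq[d_2]$ for $A\in\cA$. Write a point of $(\F_2^n)^d$ as
\[
    (x,y,z)=(x_1,\ldots,x_{d_1},\;y_1,\ldots,y_{d_2},\;z_1,\ldots,z_g),
\]
and give it the color
\begin{equation}\label{eq:color}
    c(x,y,z):=\sum_{a\in K}\sum_{A\in\cA}\sum_{l=1}^g
    \Tr\Biggl(A\biggl(\prod_{i\in S_a}x_i(a)\biggr)\cdot\prod_{j\in T_A}B_{a,A}(\iota_1y_j)\cdot B_{a,A}(\iota_lz_l)\Biggr).
\end{equation}
Both fields have $O(n)$ elements and can be found by exhaustive search. The lists and the families of middle sets have size polynomial in $n$, and all choices can be made in lexicographic order. Thus $c$ is explicit.

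Suppose that $c$ is constant on a box. Denote the differences in the three groups of coordinates by $u_i$, $v_j$, and $w_l$; all of them are nonzero. The summand of~\eqref{eq:color} indexed by $(a,A,l)$ is multi-additive in the coordinates $x_i$ for $i\in S_a$, $y_j$ for $j\in T_A$, and $z_l$. These sets of coordinates are distinct and have the same size. Put
\[
    P_a:=\prod_{i\in S_a}u_i(a)\in K,\qquad
    \gamma_{a,A}:=A(P_a)\prod_{j\in T_A}B_{a,A}(\iota_1v_j)\in E.
\]
Lemma~\ref{lem:face} gives $\Tr(\gamma_{a,A}B_{a,A}(\iota_lw_l))=0$ for all $a,A,l$. The vectors $\iota_1w_1,\ldots,\iota_gw_g$ span a subspace $W$ of dimension $g$, and so
\begin{equation}\label{eq:vanish}
    \Tr\bigl(\gamma_{a,A}\,B_{a,A}(w)\bigr)=0\qquad(a\in K,\ A\in\cA,\ w\in W).
\end{equation}

Now choose $(a,A)\in K\times\cA$ uniformly at random, and consider four events.
\begin{enumerate}
\item $P_a=0$. Each $u_i$ has fewer than $n/k$ roots, so this has probability at most $d_1n/(k|K|)\le1/16$.
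\item $P_a\ne0$ and $A(P_a)=0$. Conditioning on $a$ and applying Lemma~\ref{lem:hash}(i), this has probability at most $2^{1-t}\le1/16$.
\item $B_{a,A}(\iota_1v_j)=0$ for some $j\in[d_2]$. By Lemma~\ref{lem:hash}(i), this has probability at most $2d_22^{1-t}\le1/16$.
\item $B_{a,A}(W)\ne E$. By Lemma~\ref{lem:hash}(ii), this has probability at most $2\cdot2^t\cdot2^{1-g}=1/4$.
\end{enumerate}
These bounds sum to less than $1$. Some pair $(a,A)$ therefore has $\gamma_{a,A}\ne0$ and $B_{a,A}(W)=E$. For this pair, \eqref{eq:vanish} says that $\Tr$ vanishes on all of $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first assertion is Theorem~\ref{thm:main}. For the second we recall the standard counting argument. Some color class has density at least $1/2$. Choose $p_1,p_1',\ldots,p_d,p_d'\in\F_2^n$ independently and uniformly. By $d$ applications of the Cauchy--Schwarz inequality, $\prod_j\{p_j,p_j'\}$ lies in this class with probability at least $2^{-2^d}$. If no box is monochromatic, this can happen only when $p_j=p_j'$ for some $j$, which has probability at most $d2^{-n}$. Hence $n\le2^d+\log d\le2^{d+1}$.
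\end{proof}

\begin{remark}
In terms of $d$, Theorem~\ref{thm:main} allows $n=2^d/d^{3/2+o(1)}$, while a random coloring allows $n=\Theta(2^d/d)$. The factor $\sqrt d$ is the price of using only the middle sets, and the same factor separates Theorem~\ref{thm:box} from the bound of~\cite{CPZ21}. We do not know whether it can be removed.
\end{remark}

\section{Application to affine block sources}

In an affine block source, a coordinate may depend on the earlier ones, and terms of equal degree can cancel. We prevent this by giving later coordinates larger weights and using sets of equal total weight.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Set
\[
    m:=\lceil\log n+6\log\log n\rceil,\qquad t:=\lceil\log m\rceil+3,\qquad g:=t+2.
\]
For large $n$ we have $m+g\le\log n+8\log\log n$. The projection of an affine block source to its first $m+g$ coordinates is again an affine block source, so we may assume $d=m+g$.

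Let $E:=\F_{2^t}$, and view $\cB:=\cL(gn,t,g)$ as a list of maps $\F_2^{gn}\to E$. For large $n$,
\[
    |\cB|=O(nm^3\log^2m)\le2^m/m^2.
\]
The sum of the elements of a subset of $[m]$ takes at most $m^2$ values. We can therefore choose distinct sets $S_B\subseteq[m]$, for $B\in\cB$, that all have the same sum $\sigma$. Since $2^m$ is polynomial in $n$, they can be found by enumeration. For $x\in(\F_2^n)^m$ and $z\in\F_2^{gn}$, define the explicit function
\[
    F(x,z):=\sum_{B\in\cB}\Tr\biggl(B(z)\prod_{j\in S_B}B(\iota_1x_j)\biggr).
\]

Suppose that $F$ is constant on an affine block source $X$, and fix $p\in X$. For each $j\in[d]$, the direction space of $X$ contains a vector $h_j$ whose first nonzero coordinate is the $j$th. For $j\le m$, call this coordinate $u_j$. The vectors $h_{m+1},\ldots,h_{m+g}$ span a space $\{0\}\times W$, where $W\subseteq\F_2^{gn}$ has dimension $g$.

For $\xi\in\F_2^m$, let $x(\xi)$ consist of the first $m$ coordinates of $p+\sum_{i\le m}\xi_ih_i$. As $F$ is linear in $z$ and constant on $X$,
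\begin{equation}\label{eq:block}
    \sum_{B\in\cB}\Tr\biggl(B(w)\prod_{j\in S_B}B\bigl(\iota_1x_j(\xi)\bigr)\biggr)=0
    \qquad(\xi\in\F_2^m,\ w\in W).
\end{equation}
Give the variable $\xi_i$ weight $i$. The coordinate $x_j(\xi)$ equals $\xi_ju_j$ plus an affine function of $\xi_1,\ldots,\xi_{j-1}$. Thus the summand indexed by $B$ expands as
\[
    \Tr\biggl(B(w)\prod_{j\in S_B}B(\iota_1u_j)\biggr)\prod_{j\in S_B}\xi_j
\]
plus monomials of weight less than $\sigma$. Replacing $\xi_i^2$ by $\xi_i$ only lowers weights. A multilinear polynomial that vanishes on $\F_2^m$ is zero, and the sets $S_B$ are distinct, so~\eqref{eq:block} yields
\[
    \Tr\biggl(B(w)\prod_{j\in S_B}B(\iota_1u_j)\biggr)=0\qquad(B\in\cB,\ w\in W).
\]
By Lemma~\ref{lem:hash}, the proportion of $B\in\cB$ with $B(\iota_1u_j)=0$ for some $j\le m$, or with $B(W)\ne E$, is at most $m2^{1-t}+2^{t+1-g}\le3/4$. Any other $B$ shows that $\Tr$ vanishes on $E$, a contradiction.
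\end{proof}

\section{Consequences for low-degree dispersers}

When the degree is fixed, each product has a bounded number of factors. We can then group the coordinates and multiply directly in $\F_2$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $g:=\lceil\log e\rceil+3$ and $\cL:=\cL(gn,1,g)$, so that $|\cL|=O_e(n)$. Let $m\ge e$ be the least integer with $\binom{m-1}{e-1}\ge|\cL|$, and put $d:=gm=O_e(n^{1/(e-1)})$. For each $j\in[m]$, assign the members of $\cL$ cyclically to the $e$-element sets $S\subseteq[m]$ that contain $j$, and call the resulting functionals $L_{S,j}$. Writing a point as $(z_1,\ldots,z_m)$ with $z_j\in(\F_2^n)^g$, define
\[
    F(z_1,\ldots,z_m):=\sum_{|S|=e}\;\prod_{j\in S}L_{S,j}(z_j).
\]

Consider a box with differences $w_{j,l}\ne0$, where $j\in[m]$ and $l\in[g]$. Let $W_j$ be the span of $\iota_1w_{j,1},\ldots,\iota_gw_{j,g}$. By Lemma~\ref{lem:hash}(ii), the functional $L_{S,j}$ vanishes on $W_j$ for at most a $2^{2-g}\le1/(2e)$ fraction of the sets $S\ni j$. The number of sets $S$ for which this happens for some $j\in S$ is at most
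\[
    \frac m{2e}\binom{m-1}{e-1}=\frac12\binom me.
\]
Hence there are a set $S$ and indices $l_j\in[g]$ with $L_{S,j}(\iota_{l_j}w_{j,l_j})=1$ for all $j\in S$. Expanding each $z_j$ into its $g$ coordinates writes $F$ as a sum of multi-additive terms on distinct $e$-element subsets of $[m]\times[g]$. The term on $\{(j,l_j):j\in S\}$ is nonzero at the differences, so $F$ is nonconstant on the box by Lemma~\ref{lem:face}.

For the lower bound we use the greedy argument of Cohen and Tal~\cite{CT15}. Let $F$ be any polynomial of degree at most $e$, and suppose that
\begin{equation}\label{eq:cw}
    n>\sum_{i=0}^{e-1}(e-i)\binom{d-1}i.
\end{equation}
We successively find nonzero vectors $h_1,\ldots,h_d$, with $h_j$ supported on the $j$th coordinate, such that $F$ is constant on their span. This span is a box. Given $h_1,\ldots,h_{j-1}$, let $h$ be a vector of $n$ unknowns in coordinate $j$. For $\xi\in\F_2^{j-1}$, we can write
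\[
    F\Bigl(h+\sum_{i<j}\xi_ih_i\Bigr)-F\Bigl(\sum_{i<j}\xi_ih_i\Bigr)
    =\sum_{\substack{I\subseteq[j-1]\\|I|\le e-1}}G_I(h)\prod_{i\in I}\xi_i,
\]
where $\deg G_I\le e-|I|$ and $G_I(0)=0$. By the Chevalley--Warning theorem, polynomials over a finite field that vanish at the origin have another common zero whenever the number of variables exceeds the sum of their degrees. By~\eqref{eq:cw}, the $G_I$ have a common zero $h_j\ne0$, which completes the step.

Thus~\eqref{eq:cw} fails if $F$ is nonconstant on every box, and so $n=O_e(d^{e-1})$.
\end{proof}

\end{document}
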